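\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A short proof of the heat semigroup characterizations of $BV$ functions on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two characterizations of functions of bounded
variation on Carnot groups due to Bramanti, Miranda and Pallara. Both are deduced
from one elementary formula for the $L^1$ norm of difference quotients, with no
use of blow-ups, rectifiability or the coarea formula. The proof works in every
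step. It also shows that the first characterization, originally obtained up to a
multiplicative constant, is an equality.\\
\textbf{MSC} (2020): 22E30, 26B30, 35K08, 49Q15.\\
\textbf{Keywords}: Bounded variation, Carnot groups, heat semigroup, difference quotients.
\end{abstract}

\section{Introduction}

The total variation of a function $f\in L^1(\R^n)$ can be recovered in two ways
from the Euclidean heat semigroup $T_t$ and its kernel $h$. The first is
De Giorgi's formula \cite{DG},
\begin{equation}\label{intro1}
|Df|(\R^n)=\lim_{t\to0}\int_{\R^n}|\nabla T_tf|\,dx .
\end{equation}
The second has its origin in the work of Ledoux \cite{Led} and was proved in
\cite{MPPP} (see also \cite{BBM,Dav} for general radial kernels):
\begin{equation}\label{intro2}
|Df|(\R^n)=\lim_{t\to0}\frac{\sqrt\pi}{2\sqrt t}
\int_{\R^n\times\R^n}|f(x)-f(y)|\,h(t,x-y)\,dx\,dy .
\end{equation}

Bramanti, Miranda and Pallara \cite{BMP} carried both formulas over to Carnot
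groups. They proved \eqref{intro1} up to a multiplicative constant, leaving open
the existence and the value of the limit. In groups of step two they proved
\eqref{intro2}, with a weight $\phi_\G$ that depends a priori on the direction of
the derivative of $f$. That proof first treats sets of finite perimeter, through
the blow-up theorem of Franchi, Serapioni and Serra Cassano \cite{FSSC}. It then
reaches general functions by the coarea formula, after identifying the direction
of the derivative with the normals to the level sets.

Garofalo and Tralli \cite{GT1,GT2} later showed that $\phi_\G$ is a universal
constant. In arbitrary step they proved that finiteness of the lower limit in
\eqref{intro2} characterizes $BV$, and that \eqref{intro2} holds for Sobolev
functions. For the value of the limit on $BV$ they assume the blow-up property and
invoke \cite{BMP}. Very recently Verzellesi \cite{Ver} proved the blow-up theorem,
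at almost every point, in all Carnot groups. Thus \eqref{intro2} in arbitrary step
can now also be reached by combining \cite{BMP,GT2,Ver}. All the proofs of
\eqref{intro2} for $BV$ functions on nonabelian Carnot groups that we know of pass
through a blow-up theorem.

In this paper we show that no structure theory of sets of finite perimeter is
needed. We prove directly that, for $f$ of bounded variation and any point $z$ of
the group,
\begin{equation}\label{intro3}
\lim_{r\to0}\frac1r\int_{\R^n}|f(x\circ D(r)z)-f(x)|\,dx
=\int_{\R^n}|\langle\bar z,\sigma_f\rangle|\,d|D_\G f| .
\end{equation}
Here $D(r)$ is the group dilation, $\bar z$ is the horizontal part of $z$, and
$\sigma_f$ is the direction of the horizontal derivative $D_\G f$. Integration in
$z$ against the heat kernel then gives \eqref{intro2}. The case $\bar z=0$ gives
\eqref{intro1} as an equality, a fact we have not found in the literature.

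The idea is best seen in the Heisenberg group. A vertical translation is obtained
by following the horizontal lift of any planar rectangle of the right area. Near a
point where $\sigma_f$ is close to $\nu$, choose a rectangle that is very short in
the direction $\nu$ and very long in the orthogonal direction. The short sides
contribute little to the increment of $f$ because they are short. The long sides
contribute little because $f$ hardly varies along them. Rescaling an iterated
commutator does the same in any step, and a partition of unity allows the path to
vary from place to place.

Some of the ingredients have antecedents. The rescaling just described is closely
related to the automorphisms of free Carnot groups, fixing the normal and
stretching the orthogonal directions, on which \cite{Ver} is built. It is also
akin to the way new invariant directions are produced in \cite{AKL}. The case
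$\bar z=0$ of \eqref{intro3} is an integrated counterpart of the center collapse
of Cheeger and Kleiner \cite{CK}. For Sobolev functions, \eqref{intro3} follows
from the density of smooth functions; see \cite{GT2,SZ} for results of this type.
The inequality $\geq$ in \eqref{intro3} is the usual duality argument, used also in
\cite{BMP}, and from \cite{BMP} we borrow the idea of comparing left and right
invariant derivatives of the heat kernel. Lemma~\ref{gauss} is due to Garofalo and
Tralli, and we include a short proof. No result of these papers is assumed in our
proofs.

\section{Preliminaries and Main Results}

The first two subsections list the background that we use, and the third contains
the statements. The notation is mostly that of \cite{BMP}.

\subsection{Carnot groups and heat kernels}

\textbf{Basic definitions.} For the facts in this paragraph see
\cite{BLU,FS}. Let $\G=(\R^n,\circ)$ be a homogeneous Carnot group, with identity
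$0$, inverse $x^{-1}=-x$ and dilations
\[
D(r)x=(r^{\omega_1}x_1,\dots,r^{\omega_n}x_n),\qquad
1=\omega_1=\dots=\omega_q<\omega_{q+1}\le\dots\le\omega_n .
\]
Its Lie algebra is $V_1\oplus\dots\oplus V_k$, with $V_{j+1}=[V_1,V_j]$ and
$V_{k+1}=\{0\}$; the step $k$ is arbitrary. The group law is polynomial, Lebesgue
measure is left and right invariant, and the automorphism $D(r)$ has Jacobian
$r^Q$, where $Q=\sum_i\omega_i$. We write $x=(\bar x,\hat x)\in\R^q\times\R^{n-q}$.
The map $x\mapsto\bar x$ is a homomorphism onto $(\R^q,+)$.

For $i\le q$, let $X_i$ and $X_i^R$ be the left and the right invariant vector
fields equal to $\partial_{x_i}$ at $0$. They are homogeneous of degree one, and
\begin{equation}\label{fields}
X_i=\partial_{x_i}+\sum_{l>q}a_{il}\,\partial_{x_l},\qquad
X_i^R=\partial_{x_i}+\sum_{l>q}b_{il}\,\partial_{x_l},
\end{equation}
where $a_{il}$ and $b_{il}$ are polynomials that do not depend on $x_l$. We put
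$\nabla_X=(X_1,\dots,X_q)$ and $L=\sum_{i\le q}X_i^2$. For $v\in\R^q$ we put
$X_v=\sum_{i\le q}v_iX_i\in V_1$ and $e^v=\exp X_v$. Then $\overline{e^v}=v$,
$D(r)e^v=e^{rv}$, and the flow of $X_v$ is $x\mapsto x\circ e^{sv}$.

Let $\G_j=\exp(V_j\oplus\dots\oplus V_k)$, so that $\G_2=\{x:\bar x=0\}$ and
$\G_{k+1}=\{0\}$. By the Baker--Campbell--Hausdorff formula, $\exp$ induces an
isomorphism of $(V_j,+)$ onto $\G_j/\G_{j+1}$, and for $u_1,\dots,u_j\in\R^q$
\begin{equation}\label{BCH}
[e^{u_1},[e^{u_2},\dots,e^{u_j}]\dots]\in
\exp\big([X_{u_1},[X_{u_2},\dots,X_{u_j}]\dots]\big)\circ\G_{j+1}.
\end{equation}
On the left, $[x,y]=x\circ y\circ x^{-1}\circ y^{-1}$ is the group commutator.

\medskip
\textbf{Chains.} A \emph{chain for} $z\in\G$ is a finite sequence
$c=(v_1,\dots,v_m)$ in $\R^q$ such that $z=e^{v_1}\circ\dots\circ e^{v_m}$. Its
\emph{cost} in the direction $\nu\in\R^q$ is
\[
p_c(\nu)=\sum_{j=1}^m|\langle v_j,\nu\rangle| .
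\]
By \cite[Lemma 1.40]{FS}, a quantitative form of Chow's theorem, there are $m$ and
$C$ such that every $z$ has a chain of $m$ vectors with
$|v_j|\le C\sum_i|z_i|^{1/\omega_i}$. In particular there is $C_0=C_0(\G)$ such
that every $z$ has a chain with
\begin{equation}\label{chow}
\sum_j|v_j|\le C_0(1+|z|),
\end{equation}
where $|z|$ is the Euclidean norm.

\medskip
\textbf{Heat kernels.} Let $h_t(x)=h(t,x)$ be the heat kernel of $L$. We use the
following facts from \cite[Section 1G]{FS}. The function $h$ is smooth and solves
$\partial_th=Lh$ for $t>0$. The function $h_1$ is nonnegative and belongs to the
Schwartz class, and
\begin{equation}\label{kernel}
\int_{\R^n}h_1\,dx=1,\qquad h_t(x^{-1})=h_t(x),\qquad
h_{r^2}(D(r)x)=r^{-Q}h_1(x).
\end{equation}
For $f$ integrable or bounded, the heat semigroup is
\[
W_tf(x)=\int_{\R^n}h_t(y^{-1}\circ x)f(y)\,dy .
\]
If $f\in L^1(\R^n)$, then $W_tf$ is smooth and tends to $f$ in $L^1$ as $t\to0$.

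\subsection{$BV$ functions}

The variation of $f\in L^1_{\rm loc}(\R^n)$ is
\[
|D_\G f|(\R^n)=\sup\Big\{\int_{\R^n}f\sum_{i=1}^qX_ig_i\,dx:\
g\in C^1_c(\R^n,\R^q),\ |g|\le1\Big\}\in[0,\infty],
\]
and $BV(\G)$ consists of the integrable functions with finite variation. Whenever
the variation is finite, the Riesz representation theorem provides a finite measure
$|D_\G f|$ with that total mass and a Borel field of unit vectors
$\sigma_f:\R^n\to\R^q$ such that
\begin{equation}\label{parts}
\int_{\R^n}f\,X_v\varphi\,dx=\int_{\R^n}\varphi\,\langle v,\sigma_f\rangle\,d|D_\G f|,
\qquad v\in\R^q,\ \varphi\in C^1_c(\R^n).
\end{equation}
We write $D_\G f=(X_1f,\dots,X_qf)=-\sigma_f|D_\G f|$. The perimeter of a
measurable set $E$ is $P_\G(E)=|D_\G\chi_E|(\R^n)$. When it is finite, the inner
normal is $\nu_E=-\sigma_{\chi_E}$.

We also need the variation in a single direction $v\in\R^q$,
\[
\Var_f(v)=\sup\Big\{\int_{\R^n}f\,X_v\varphi\,dx:\
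\varphi\in C^1_c(\R^n),\ |\varphi|\le1\Big\}\in[0,\infty].
\]
The set $\{v:\Var_f(v)<\infty\}$ is a linear subspace. It is all of $\R^q$ exactly
when $f$ has finite variation, and in that case \eqref{parts} gives
\begin{equation}\label{dirvar}
\Var_f(v)=\int_{\R^n}|\langle v,\sigma_f\rangle|\,d|D_\G f| .
\end{equation}

\subsection{Main results}

In the following statements $\G$ is any Carnot group. Each of them asserts that the
limit exists in $[0,\infty]$, so each contains a characterization of finite
variation or finite perimeter by means of the lower limit.

\begin{theorem}\label{main1}
For every $f\in L^1(\R^n)$,
\[
\lim_{t\to0}\|\nabla_XW_tf\|_{L^1}=|D_\G f|(\R^n).
\]
\end{theorem}

This contains \cite[Theorem 2.11]{BMP}, where the lower and upper limits are shown
to lie between $|D_\G f|(\R^n)$ and $(1+c)|D_\G f|(\R^n)$.

The weight that appears in \cite{BMP} is defined, for unit vectors $\nu\in\R^q$, by
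\[
\phi_\G(\nu)=\int_{\{z:\,\langle\bar z,\nu\rangle=0\}}h_1\,dH^{n-1},
\]
where $H^{n-1}$ is the Euclidean surface measure. By Lemma~\ref{gauss} below it is
identically equal to $1/(2\sqrt\pi)$.

\begin{theorem}\label{sets}
For every measurable set $E\subset\R^n$,
\[
\lim_{t\to0}\frac1{2\sqrt t}\int_{E^c}W_t\chi_E\,dx=\frac1{2\sqrt\pi}\,P_\G(E).
\]
If $P_\G(E)<\infty$, the limit equals $\int_{\R^n}\phi_\G(\nu_E)\,d|D_\G\chi_E|$.
\end{theorem}

\begin{theorem}\label{main2}
For every $f\in L^1_{\rm loc}(\R^n)$,
\[
\lim_{t\to0}\frac1{4\sqrt t}\int_{\R^n\times\R^n}|f(x)-f(y)|\,h_t(y^{-1}\circ x)\,dx\,dy
=\frac1{2\sqrt\pi}\,|D_\G f|(\R^n).
\]
If $f$ has finite variation, the limit equals
$\int_{\R^n}\phi_\G(\sigma_f)\,d|D_\G f|$.
\end{theorem}

\begin{remark}{\rm
For $\G$ of step two and $f\in L^1(\R^n)$, Theorem~\ref{main2} is
\cite[Theorem 2.14]{BMP}, converse included. Theorem~\ref{sets} corresponds to
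\cite[Theorem 2.13]{BMP}, with no assumption on the measure of $E$ or $E^c$. There
the measure $|D_\G\chi_E|$ is written as $\theta_\infty$ times the spherical
Hausdorff measure $\mathcal S_\infty^{Q-1}$ on the reduced boundary. The equality
of these two measures in step two is \cite[Theorem 3.10]{FSSC}. It is needed only
to pass from one notation to the other.
}\end{remark}

\section{Proof of Theorem~\ref{main1}}

We begin with formula \eqref{intro3}, which serves for all three theorems. Its
algebraic content is that the commutator subgroup can be reached at arbitrarily
small cost in any prescribed direction.

\begin{lemma}\label{cheap}
Let $z\in\G$, let $\nu\in\R^q$ be a unit vector and let $\varepsilon>0$. There is a
chain $c$ for $z$ with $p_c(\nu)<|\langle\bar z,\nu\rangle|+\varepsilon$.
\end{lemma}

\begin{proof}
Let $N(x)$ be the infimum of $p_c(\nu)$ over all chains $c$ for $x$. Chains can be
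concatenated and reversed, so $N(x\circ y)\le N(x)+N(y)$ and $N(x^{-1})=N(x)$.
Hence $H=\{N=0\}$ is a subgroup. Since $z\in e^{\bar z}\circ\G_2$ and
$N(e^{\bar z})\le|\langle\bar z,\nu\rangle|$, it suffices to prove that
$\G_2\subset H$.

We have $\G_{k+1}\subset H$. Assume that $\G_{j+1}\subset H$ for some
$2\le j\le k$, and let us prove that $\G_j\subset H$. The space $V_j$ is spanned by
the brackets
\[
Z=[X_{u_1},[X_{u_2},\dots,X_{u_j}]\dots]
\]
in which each $u_l$ is either equal to $\nu$ or orthogonal to $\nu$. As $j\ge2$, a
nonzero bracket has at least one entry orthogonal to $\nu$, and this entry can
absorb any scalar factor. So every element of $V_j$ is a sum of such brackets.
Since $\G_j/\G_{j+1}\cong V_j$, it is enough to show that $\exp Z\in H$ for each
nonzero $Z$ of this form.

Let $a$ be the number of entries equal to $\nu$, and let $\delta>0$. Multiply these
entries by $\delta$, and multiply one of the other entries by $\delta^{-a}$. This
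does not change $Z$, and now $|\langle u_l,\nu\rangle|\le\delta$ for every $l$. The
group commutator in \eqref{BCH} is a product of at most $3^j$ factors
$e^{\pm u_l}$, and it differs from $\exp Z$ by an element of $\G_{j+1}\subset H$.
Therefore $N(\exp Z)\le3^j\delta$, and $\delta$ is arbitrary.
\end{proof}

For $r>0$ and $z\in\G$, define the difference quotient
\[
\Delta_r^zf(x)=\frac{f(x\circ D(r)z)-f(x)}r .
\]

\begin{proposition}\label{key}
Let $f\in L^1_{\rm loc}(\R^n)$ and $z\in\G$. Then
\begin{equation}\label{lower}
\liminf_{r\to0}\|\Delta_r^zf\|_{L^1}\ge\Var_f(\bar z).
\end{equation}
If $f$ has finite variation, then
\begin{align}
\|\Delta_r^zf\|_{L^1}&\le C_0(1+|z|)\,|D_\G f|(\R^n)\qquad\text{for all }r>0,
\label{bound}\\
\lim_{r\to0}\|\Delta_r^zf\|_{L^1}&=\Var_f(\bar z).\label{limit}
\end{align}
\end{proposition}

\begin{proof}
\emph{Lower bound.} For $\varphi\in C^1_c(\R^n)$, right invariance of Lebesgue
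measure gives
\begin{equation}\label{dual}
\int_{\R^n}\varphi\,\Delta_r^zf\,dx
=\int_{\R^n}f(y)\,\frac{\varphi(y\circ D(r)z^{-1})-\varphi(y)}r\,dy .
\end{equation}
The smooth curve $r\mapsto D(r)z^{-1}$ leaves $0$ with velocity $(-\bar z,0)$, so
the right hand side tends to $-\int fX_{\bar z}\varphi\,dy$ as $r\to0$. The
supremum over $|\varphi|\le1$ yields \eqref{lower}.

\emph{Estimate along one chain.} From now on $f$ has finite variation, and we write
$\mu=|D_\G f|$ and $\sigma=\sigma_f$. Let $c=(v_1,\dots,v_m)$ be a chain for $z$.
Define a path from $0$ to $z$ by
\[
\gamma(s)=e^{v_1}\circ\dots\circ e^{v_{j-1}}\circ e^{(s-j+1)v_j},
\qquad j-1\le s\le j,\quad j=1,\dots,m,
\]
and put $\varphi_s(y)=\varphi(y\circ D(r)\gamma(s)^{-1})$. For $s$ and $s+\tau$ in
$[j-1,j]$ we have $\varphi_{s+\tau}(y)=\varphi_s(y\circ e^{-\tau rv_j})$, whence
$\partial_s\varphi_s=-rX_{v_j}\varphi_s$. Thus \eqref{dual} and \eqref{parts} give
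\[
\int_{\R^n}\varphi\,\Delta_r^zf\,dx
=-\sum_{j=1}^m\int_{j-1}^j\int_{\R^n}
\varphi(y\circ D(r)\gamma(s)^{-1})\,\langle v_j,\sigma(y)\rangle\,d\mu(y)\,ds .
\]
By uniform approximation this holds for every $\varphi\in C_c(\R^n)$. Let
$\psi\ge0$ be bounded and continuous. Replacing $\varphi$ by $\psi\varphi$ and
taking the supremum over $|\varphi|\le1$, we get
\[
\int_{\R^n}\psi\,|\Delta_r^zf|\,dx
\le\sum_{j=1}^m\int_{j-1}^j\int_{\R^n}
\psi(y\circ D(r)\gamma(s)^{-1})\,|\langle v_j,\sigma(y)\rangle|\,d\mu(y)\,ds .
\]
With $\psi=1$ and a chain as in \eqref{chow}, this proves \eqref{bound}. For
general $\psi$ and $c$, dominated convergence gives
\begin{equation}\label{local}
\limsup_{r\to0}\int_{\R^n}\psi\,|\Delta_r^zf|\,dx
\le\int_{\R^n}\psi\,p_c(\sigma)\,d\mu .
\end{equation}

\emph{Choice of the chains.} Fix $\varepsilon>0$. By Lemma~\ref{cheap} and the
compactness of the unit sphere, there are finitely many chains $c_1,\dots,c_M$ for
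$z$ such that
\[
\min_ip_{c_i}(\nu)<|\langle\bar z,\nu\rangle|+\varepsilon
\qquad\text{for all unit vectors }\nu .
\]
Let $\Sigma=\{\lambda\in[0,1]^M:\sum_i\lambda_i=1\}$, and let
$\Psi=(\psi_1,\dots,\psi_M):\R^n\to\Sigma$ be continuous. Adding the inequalities
\eqref{local} for the pairs $(\psi_i,c_i)$, we find
\begin{equation}\label{glue}
\limsup_{r\to0}\|\Delta_r^zf\|_{L^1}
\le\int_{\R^n}\sum_{i=1}^M\psi_i\,p_{c_i}(\sigma)\,d\mu .
\end{equation}
Every Borel map $\Psi:\R^n\to\Sigma$ is a limit in $L^1(\mu)$ of continuous maps
into $\Sigma$: approximate it by continuous maps into $\R^M$ and compose with the
nearest point projection onto $\Sigma$, which is $1$-Lipschitz. The functions
$p_{c_i}(\sigma)$ are bounded, so \eqref{glue} holds for Borel $\Psi$ as well. Take
$\psi_i(y)=1$ for the first index $i$ that minimizes $p_{c_i}(\sigma(y))$. By
\eqref{dirvar},
\[
\limsup_{r\to0}\|\Delta_r^zf\|_{L^1}
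\le\int_{\R^n}\min_ip_{c_i}(\sigma)\,d\mu
\le\Var_f(\bar z)+\varepsilon\mu(\R^n).
\]
Letting $\varepsilon\to0$ and recalling \eqref{lower}, we obtain \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For $g\in C^1_c(\R^n,\R^q)$ with $|g|\le1$,
\[
\int_{\R^n}f\sum_iX_ig_i\,dx=-\lim_{t\to0}\int_{\R^n}\langle\nabla_XW_tf,g\rangle\,dx
\le\liminf_{t\to0}\|\nabla_XW_tf\|_{L^1}.
\]
So the lower limit is at least $|D_\G f|(\R^n)$, and it remains to bound the upper
limit when $f\in BV(\G)$. The function
\[
W_t(D_\G f)(x)=\int_{\R^n}h_t(y^{-1}\circ x)\,dD_\G f(y)
\]
has $L^1$ norm at most $|D_\G f|(\R^n)$. It is therefore enough to show that
$R_t=\nabla_XW_tf-W_t(D_\G f)$ tends to $0$ in $L^1$.

Applying $X_i$ to $h_t(y^{-1}\circ x)$ gives $(X_ih_t)(y^{-1}\circ x)$ if it acts
on $x$, and $-(X_i^Rh_t)(y^{-1}\circ x)$ if it acts on $y$. By a cutoff argument
\eqref{parts} applies to Schwartz functions, so the $i$-th component of $R_t(x)$ is
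\[
\int_{\R^n}\big((X_i-X_i^R)h_t\big)(y^{-1}\circ x)\,f(y)\,dy .
\]
Let $K$ be the Schwartz function with components $(X_i-X_i^R)h_1$. With $r=\sqrt t$
and $y=x\circ D(r)z^{-1}$, homogeneity gives
\[
R_t(x)=\frac1r\int_{\R^n}K(z)\,f(x\circ D(r)z^{-1})\,dz .
\]
By \eqref{fields}, $K_i=\sum_{l>q}\partial_{z_l}\big((a_{il}-b_{il})h_1\big)$, so
$\int K(\bar z,\hat z)\,d\hat z=0$ for every $\bar z$. By Fubini's theorem we may
then subtract a term that depends on $z$ only through $\bar z$: for a.e.\ $x$,
\[
R_t(x)=\int_{\R^n}K(z)\,\frac{f(x\circ D(r)z^{-1})-f(x\circ e^{-r\bar z})}r\,dz .
\]
The fraction equals $\Delta_r^{w(z)}f(x\circ e^{-r\bar z})$, where
$w(z)=e^{\bar z}\circ z^{-1}$. Hence
\begin{equation}\label{remainder}
\|R_t\|_{L^1}\le\int_{\R^n}|K(z)|\,\|\Delta_r^{w(z)}f\|_{L^1}\,dz .
\end{equation}
Since $\overline{w(z)}=0$, the integrand tends to $0$ by \eqref{limit}. Since $w$
is a polynomial map, \eqref{bound} provides an integrable majorant. Dominated
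convergence concludes the proof.
\end{proof}

\begin{remark}{\rm
The estimate of \cite{BMP}, with the constant $1+c$, already follows from
\eqref{remainder} and \eqref{bound}. In this proof Lemma~\ref{cheap} and
\eqref{limit} serve only to remove $c$.
}\end{remark}

\section{Proof of Theorem~\ref{main2}}

We first compute the one-dimensional horizontal marginals of the heat kernel, as in
\cite{GT1,GT2}.

\begin{lemma}\label{gauss}
For every unit vector $\nu\in\R^q$,
\[
\phi_\G(\nu)=\frac1{2\sqrt\pi},\qquad
\int_{\R^n}|\langle\bar z,\nu\rangle|\,h_1(z)\,dz=\frac2{\sqrt\pi}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in\R$ and let $g(z)=\exp(i\lambda\langle\bar z,\nu\rangle)$. By
\eqref{fields}, $Lg=-\lambda^2g$. The function $A(t)=\int h_tg\,dz$ thus satisfies
$A'(t)=\int h_tLg\,dz=-\lambda^2A(t)$, the rapid decay of $h_t$ justifying the
differentiation and the integration by parts. By \eqref{kernel}, $A(t)\to1$ as
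$t\to0$. So $A(1)=\exp(-\lambda^2)$. This is the Fourier transform of the
continuous integrable function
\[
\rho(s)=\int_{\{z:\,\langle\bar z,\nu\rangle=s\}}h_1\,dH^{n-1},
\]
and therefore $\rho(s)=(4\pi)^{-1/2}\exp(-s^2/4)$. The two quantities in the
statement are $\rho(0)$ and $\int_\R|s|\rho(s)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
With $r=\sqrt t$ and $y=x\circ D(r)z$, \eqref{kernel} and Tonelli's theorem give
\[
I(t):=\frac1{\sqrt t}\int_{\R^n\times\R^n}|f(x)-f(y)|\,h_t(y^{-1}\circ x)\,dx\,dy
=\int_{\R^n}h_1(z)\,\|\Delta_r^zf\|_{L^1}\,dz .
\]
Suppose that $f$ has finite variation. By \eqref{bound} and \eqref{limit} we can
pass to the limit under the integral sign, and \eqref{dirvar} and
Lemma~\ref{gauss} yield
\begin{align*}
\lim_{t\to0}I(t)
&=\int_{\R^n}\int_{\R^n}h_1(z)\,|\langle\bar z,\sigma_f(x)\rangle|\,dz\,d|D_\G f|(x)\\
&=\frac2{\sqrt\pi}\,|D_\G f|(\R^n)=4\int_{\R^n}\phi_\G(\sigma_f)\,d|D_\G f| .
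\end{align*}
Suppose instead that the variation is infinite. Then $\{\Var_f<\infty\}$ is a
proper subspace of $\R^q$, so $\Var_f(\bar z)=\infty$ for a.e.\ $z$. By
\eqref{lower} and Fatou's lemma, $I(t)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
The kernel $h_t(y^{-1}\circ x)$ is symmetric in $x$ and $y$, so
\[
\int_{\R^n\times\R^n}|\chi_E(x)-\chi_E(y)|\,h_t(y^{-1}\circ x)\,dx\,dy
=2\int_{E^c}W_t\chi_E\,dx .
\]
The statement is thus Theorem~\ref{main2} for $f=\chi_E$, since $\phi_\G$ is
constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} L.~Ambrosio, B.~Kleiner, E.~Le Donne, Rectifiability of sets of finite
perimeter in Carnot groups: existence of a tangent hyperplane, \emph{J. Geom.
Anal.} \textbf{19} (2009), 509--540.

\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli, F.~Uguzzoni, \emph{Stratified Lie groups
and potential theory for their sub-Laplacians}, Springer, 2007.

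\bibitem{BBM} J.~Bourgain, H.~Brezis, P.~Mironescu, Another look at Sobolev spaces,
in \emph{Optimal control and partial differential equations}, IOS Press, 2001,
439--455.

\bibitem{BMP} M.~Bramanti, M.~Miranda Jr., D.~Pallara, Two characterization of $BV$
functions on Carnot groups via the heat semigroup, \emph{Int. Math. Res. Not.}
(2012), no.~17, 3845--3876; arXiv:1107.3996. (Theorems 2.11, 2.13 and 2.14 are
Theorems 11, 13 and 14 of the preprint.)

\bibitem{CK} J.~Cheeger, B.~Kleiner, Differentiating maps into $L^1$, and the
geometry of $BV$ functions, \emph{Ann. of Math.} \textbf{171} (2010), 1347--1385.

\bibitem{Dav} J.~D\'avila, On an open question about functions of bounded variation,
\emph{Calc. Var. Partial Differential Equations} \textbf{15} (2002), 519--527.

\bibitem{DG} E.~De Giorgi, Su una teoria generale della misura $(r-1)$-dimensionale
in uno spazio ad $r$ dimensioni, \emph{Ann. Mat. Pura Appl.} \textbf{36} (1954),
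191--213.

\bibitem{FS} G.~B.~Folland, E.~M.~Stein, \emph{Hardy spaces on homogeneous groups},
Mathematical Notes 28, Princeton University Press, 1982.

\bibitem{FSSC} B.~Franchi, R.~Serapioni, F.~Serra Cassano, On the structure of finite
perimeter sets in step 2 Carnot groups, \emph{J. Geom. Anal.} \textbf{13} (2003),
421--466.

\bibitem{GT1} N.~Garofalo, G.~Tralli, A Bourgain--Brezis--Mironescu--D\'avila theorem
in Carnot groups of step two, arXiv:2004.08529.

\bibitem{GT2} N.~Garofalo, G.~Tralli, A universal heat semigroup characterisation of
Sobolev and $BV$ spaces in Carnot groups, \emph{Int. Math. Res. Not.} (2024);
arXiv:2205.04574.

\bibitem{Led} M.~Ledoux, Semigroup proofs of the isoperimetric inequality in
Euclidean and Gauss space, \emph{Bull. Sci. Math.} \textbf{118} (1994), 485--510.

\bibitem{MPPP} M.~Miranda Jr., D.~Pallara, F.~Paronetto, M.~Preunkert, Short-time
heat flow and functions of bounded variation in $\R^N$, \emph{Ann. Fac. Sci.
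Toulouse Math.} \textbf{16} (2007), 125--145.

\bibitem{SZ} F.~Serra Cassano, K.~Zambanini, Characterizations of Sobolev and $BV$
functions on Carnot groups, arXiv:2603.28996 (2026).

\bibitem{Ver} S.~Verzellesi, Blow-ups and rectifiability of sets of finite perimeter
in Carnot groups, arXiv:2612.39469 (2026).

\end{thebibliography}

\end{document}
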